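# Energy of spherically symmetric spacetimes in teleparallelism: arbitrary frames and a unique regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the teleparallel energy-momentum of a symmetry sphere, for every spherically symmetric metric and every Weitzenböck connection. The formula shows that the usual regularization can give the Schwarzschild solution any total four-momentum. We therefore require the energy to be stationary under local Lorentz transformations, and the momentum under local rotations. Suppose the Misner–Sharp mass satisfies $0<2m<R$. We prove that, up to a constant rotation, exactly one frame with non-negative surface energy density meets this requirement. Its energy is $R(1-\sqrt{1-2m/R})$ and its momentum vanishes. No symmetry, smallness or fall-off of the frame is assumed. For surfaces without symmetry, a constrained form of the same principle gives the Wang–Yau energy.

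*PACS numbers:* 04.20.Cv, 04.20.Fy, 04.50.-h

*Keywords:* teleparallel gravity, Weitzenböck connection, quasi-local energy, uniqueness

## 1. Introduction

General relativity has no local density of gravitational energy, so energy is assigned to closed surfaces or to infinity. In the teleparallel formulation, whose use for this purpose goes back to Møller [1], it is the integral of a tensorial superpotential. This superpotential contains a flat connection, the Weitzenböck connection, which the field equations leave undetermined. The energy thus depends on the six arbitrary functions of a local Lorentz transformation [2].

Lucas, Obukhov and Pereira [3] used this connection to subtract inertial contributions. They called a tetrad *proper* if it becomes holonomic when gravity is switched off. Nashed [4] applied their method to Schwarzschild and Reissner–Nordström tetrads containing two constants. He found that the regularized energy tends to the mass and that, in these examples, inertia does not affect the momentum.

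Switching off gravity was later shown to be ambiguous [5], and recent work still describes the ambiguity as avoidable only solution by solution [6]. Two remedies are closest to our subject. The canonical frame of Koivisto and collaborators [7] is defined by the vanishing of the gravitational energy-momentum current. Krššák and Stano [8] fix the Euclidean Schwarzschild action by requiring the torsion to decay as $r^{-2}$. Such a decay condition leaves the frame free at any finite radius.

A parallel development concerns quasi-local energies defined by isometric embedding [9, 10]. Chen, Liu, Nester and Sun [11] proposed to extremize the energy over isometrically matched Minkowski references, and Liu and Yu [12] related this to the Wang–Yau energy. We borrow the idea of extremizing from these works, in which the embedding is assumed at the outset. Under curvature conditions, the constant-time embedding is known to minimize the Wang–Yau energy locally [13] and among axially symmetric embeddings [14].

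Our aim is to extend the calculation of [4] to all spherically symmetric metrics and all frames, and then to remove the frame ambiguity. The main result is a global uniqueness theorem, valid on each finite sphere, in which all six Lorentz functions are free.

In §2 we review the superpotential, compute its variation and define *balanced* frames. In §3 we find the energy-momentum of an arbitrary frame, prove that the balanced frame is unique, and return to the two metrics of [4]. In §4 we treat surfaces without symmetry. The last section collects the results and their limits.

We take $G=c=1$ and signature $(-,+,+,+)$. Greek indices label frame components, $\hat0$ is the time component, $i,j,l$ are spatial, and $\epsilon_{0123}=1$. The frame $e_\alpha$ is dual to the coframe $\vartheta^\alpha$. All frames are smooth, orthonormal, oriented and future directed. Throughout, $S$ is a smooth spacelike surface diffeomorphic to a sphere, with metric $g_S$, area form $dA$ and Gauss curvature $\mathcal K$. The indices $A,B,C$ and the operators $\nabla$, $\mathrm{div}$, $\Delta$ refer to $g_S$, which also identifies tangent vectors with 1-forms. The symbol $|_S$ denotes pull-back, and a tilde marks Riemannian quantities.

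## 2. Teleparallel gravity and the energy-momentum of a closed surface

Let $\Gamma$ be a flat Lorentz connection. The torsion, contorsion and superpotential are [3]

$$T^\alpha=d\vartheta^\alpha+\Gamma^\alpha{}_\beta\wedge\vartheta^\beta,\qquad K=\tilde\Gamma-\Gamma,\qquad H_\alpha=\frac1{16\pi}\epsilon_{\alpha\beta\mu\nu}K^{\beta\mu}\wedge\vartheta^\nu. \tag{1}$$

Since $S$ is simply connected, there is a parallel frame near $S$, in which $\Gamma=0$. In that frame the field equations identify $dH_\alpha$ with the conserved current of matter and gravity. The enclosed energy and momentum are

$$E=\int_SH_{\hat0},\qquad P^i=-\int_SH_i. \tag{2}$$

Conversely, every frame is parallel for one flat connection, and (2) involves only its values on $S$. Choosing a regularization therefore means choosing a frame along $S$. From now on "the frame" means the parallel one.

Let $U,N$ be orthonormal normals of $S$, with $U$ future timelike. Orient $S$ so that an adapted basis $(U,N,e_2,e_3)$ is positive. The derivatives of the frame components of $U$ and $N$ define tensors $b,k$ and a 1-form $s$:

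$$\partial_AN^\alpha=b_A{}^B\vartheta^\alpha_B+s_AU^\alpha,\qquad \partial_AU^\alpha=k_A{}^B\vartheta^\alpha_B+s_AN^\alpha. \tag{3}$$

The same equations with the Riemannian derivative define the second fundamental forms $\tilde b,\tilde k$ and the normal connection $\tilde s$. In the adapted basis, the contorsion on $S$ has the components

$$K^{1B}=(b-\tilde b)_A{}^B\vartheta^A,\qquad K^{0B}=-(k-\tilde k)_A{}^B\vartheta^A,\qquad K^{01}=-(s-\tilde s).$$

Only $\vartheta^2$ and $\vartheta^3$ survive the pull-back, so $K^{23}$ drops out of (1). This gives

$$H_\alpha|_S=-\frac{p_\alpha}{8\pi}\,dA,\qquad p=\mathrm{tr}(b-\tilde b)\,U-\mathrm{tr}(k-\tilde k)\,N+(s-\tilde s). \tag{4}$$

For a Minkowski reference this is the expression of [10, 12]. Here it holds for every frame. We also write

$$\gamma=U^{\hat0},\qquad \zeta=N^{\hat0},\qquad v=\vartheta^{\hat0}|_S,$$

so that

$$e_{\hat0}=\gamma U-\zeta N-v,\qquad \gamma^2=1+\zeta^2+|v|^2. \tag{5}$$

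Now vary the parallel frame by $\delta\vartheta^\alpha=\lambda^\alpha{}_\beta\vartheta^\beta$, with $\lambda_{\alpha\beta}$ antisymmetric. Then $\delta K=[\lambda,K]-d\lambda$, and an integration by parts gives

$$\delta\int_SH_\alpha=\int_S\Big(\lambda_\alpha{}^\beta H_\beta+\frac1{16\pi}\epsilon_{\alpha\beta\mu\nu}\lambda^{\beta\mu}T^\nu\Big). \tag{6}$$

Taking $\alpha=\hat0$, the energy is stationary under all local Lorentz transformations if and only if

$$H_i|_S=0,\qquad T^i|_S=0. \tag{7}$$

Given (7), a local boost changes the momentum by $\int_S\lambda^i{}_{\hat0}H_{\hat0}$, as it would for matter at rest. A local rotation changes it by a multiple of $\int_S\epsilon_{ijl}\lambda^{jl}T^{\hat0}$. This second change is purely inertial, and we ask that it vanish.

**Definition.** A frame is *balanced* on $S$ if $E$ is stationary under all local Lorentz transformations and $P^i$ is stationary under all local rotations.

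By (4), (6) and (7), a frame is balanced exactly when

$$T^\alpha|_S=0,\qquad p=\rho\,e_{\hat0} \tag{8}$$

for some function $\rho$. The energy per unit area is then $\rho/8\pi$.

One variation will be needed separately. A boost in the normal plane has $\delta U^\alpha=\chi N^\alpha$, $\delta N^\alpha=\chi U^\alpha$ and $\delta\vartheta^\alpha|_S=0$. From (3),

$$\delta b=\chi k,\quad \delta k=\chi b,\quad \delta s=d\chi,\quad \delta\gamma=\chi\zeta,\quad \delta\zeta=\chi\gamma.$$

Insert these in $p^{\hat0}=\gamma\,\mathrm{tr}(b-\tilde b)-\zeta\,\mathrm{tr}(k-\tilde k)+(s-\tilde s)\cdot v$. The terms containing $b$ and $k$ cancel. Hence $E$ is stationary under normal boosts if and only if

$$\mathrm{div}\,v=\gamma\,\mathrm{tr}\,\tilde k-\zeta\,\mathrm{tr}\,\tilde b. \tag{9}$$

## 3. Total energy of spherically symmetric solutions

Consider any spherically symmetric metric, static or not, with area radius $r$. Its Misner–Sharp mass $m$ is defined by $g^{-1}(dr,dr)=1-2m/r$. Let $S$ be a symmetry sphere with $r=R$, and choose $U,N$ spherically symmetric. With $a=N(r)$ and $u=U(r)$ we have

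$$a^2-u^2=1-\frac{2m}{R},\qquad \tilde b=\frac aR I,\qquad \tilde k=\frac uR I,\qquad \tilde s=0. \tag{10}$$

### 3.1 Arbitrary frames

Let $n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. We start from the coframe

$$\vartheta^{\hat0}=-U^\flat,\qquad \vartheta^i=n^iN^\flat+r\,dn^i, \tag{11}$$

where $\flat$ lowers the spacetime index. It has $b=I/R$, $k=0$ and $s=0$, so

$$p=\frac2R\big[(1-a)U+uN\big]. \tag{12}$$

Represent a vector by the Hermitian matrix $V=V^{\hat0}+V^i\sigma_i$ of its components in (11), where $\sigma_i$ are the Pauli matrices. In any other frame its components are $\Lambda^\dagger V\Lambda$ for a smooth map $\Lambda:S\to SL(2,\mathbb C)$. This lift exists because $S$ is simply connected. With $\Omega=d\Lambda\,\Lambda^{-1}$,

$$d(\Lambda^\dagger V\Lambda)=\Lambda^\dagger(dV+\Omega^\dagger V+V\Omega)\Lambda. \tag{13}$$

At a given point choose the axes so that $n=(0,0,1)$. Along the two unit tangent directions $A=1,2$, write $\Omega_A=\frac12z_{Aj}\sigma_j$ with $z=x+iy$. Put $V=1$ and $V=n\cdot\sigma$ in (13) and compare with (3). The change of frame adds

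$$y_{12}-y_{21}\ \text{ to }\mathrm{tr}\,b,\qquad x_{11}+x_{22}\ \text{ to }\mathrm{tr}\,k,\qquad x_{A3}\ \text{ to }s_A.$$

By (4), the change in the vector $p$ is therefore the Hermitian part of

$$i(z_{21}-z_{12})+z_{13}\sigma_1+z_{23}\sigma_2-(z_{11}+z_{22})\sigma_3=2i(\sigma_1\Omega_2-\sigma_2\Omega_1).$$

Let $L$ be the orbital angular momentum operator. At the chosen point $\sigma\cdot L=iR(\sigma_1\partial_2-\sigma_2\partial_1)$, so the last matrix is $(2/R)(\sigma\cdot L\,\Lambda)\Lambda^{-1}$. We add (12), pass to the new components and integrate. Since $\sigma\cdot L$ is self-adjoint, the integral is already Hermitian. Writing $\langle\cdot\rangle$ for the average over the sphere, we obtain, *for every frame*,

$$\boxed{\,E+P^i\sigma_i=R\,\big\langle\Lambda^\dagger\big(\sigma\cdot L+1-a+u\,n\cdot\sigma\big)\Lambda\big\rangle.\,} \tag{14}$$

That the answer is quadratic in $\Lambda$ reflects the known relation between the tetrad superpotential and the Nester–Witten form [2].

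Two known Schwarzschild values follow with $\Lambda=1$. The freely falling frame has $a=1$ and gives $E=0$, as in [15]. The Kerr–Schild frame [7, 8] has $a=1-M/R$ and gives $E=M$.

Where $2m<r$ we henceforth take $N$ along the gradient of $r$, so that

$$u=0,\qquad a=\sqrt{1-2m/R}. \tag{15}$$

Then $U$ is parallel to the Kodama vector.

The eigenvalues of $\sigma\cdot L$ are the integers $q\ne-1$, and its kernel consists of the constants. Decompose the columns of $\Lambda$ accordingly, $\Lambda=\sum_q\Lambda_q$. Suppose that, as $R\to\infty$, $m\to M$ and $\Lambda$ tends in mean square to a constant $\Lambda_\infty$. Then (14) becomes

$$E+P^i\sigma_i=M\Lambda_\infty^\dagger\Lambda_\infty+R\sum_qq\,\langle\Lambda_q^\dagger\Lambda_q\rangle+o(1). \tag{16}$$

*The four-momentum tends to that of a mass $M$ boosted by $\Lambda_\infty$ if and only if the sum in (16) is $o(1/R)$.*

Proper tetrads can violate this condition in every possible way. Take Schwarzschild with $M>0$ and

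$$\Lambda=\begin{pmatrix}1+f_1f_2&f_2\\ f_1&1\end{pmatrix},\qquad f_1=\mu_1\sqrt{\frac Mr}\,\sin\theta\,e^{-i\varepsilon_1\phi},\qquad f_2=\mu_2\sqrt{\frac Mr}\,\sin\theta\,e^{i\varepsilon_2\phi}, \tag{17}$$

with $\mu_1,\mu_2$ real and $\varepsilon_1,\varepsilon_2=\pm1$. These frames are smooth and asymptotically Cartesian. They are exactly Cartesian at $M=0$, so switching off gravity assigns them $\Gamma=0$.

In $\langle\Lambda^\dagger\sigma\cdot L\,\Lambda\rangle$ we may replace $\Lambda$ by $\Lambda-1$. The entry $f_1f_2$ then contributes only $O(R^{-3/2})$. The remaining diagonal entries are $-\langle\bar f_1L_3f_1\rangle$ and $\langle\bar f_2L_3f_2\rangle$. The off-diagonal entry $\langle\bar f_1L_+f_2\rangle$ vanishes on integration over $\phi$. Hence

$$E+P^3\to M\big(1+\tfrac23\varepsilon_1\mu_1^2\big),\qquad E-P^3\to M\big(1+\tfrac23\varepsilon_2\mu_2^2\big),\qquad P^1,P^2\to0. \tag{18}$$

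The third axis is arbitrary. *Every four-vector is therefore the total energy-momentum of the Schwarzschild solution in some asymptotically Cartesian proper tetrad.* In particular, the insensitivity of the momentum to inertia found in [4] does not hold for general frames. The critical rate $r^{-1/2}$ itself is familiar from the ADM mass [16] and from the teleparallel action [8].

### 3.2 The balanced frame

The uniqueness argument needs less than spherical symmetry. Assume that $S$ has $\mathcal K>0$ and admits normals $U,N$ with

$$\mathrm{tr}\,\tilde k=0,\qquad \tilde s=0,\qquad 0<h<2\sqrt{\mathcal K},\qquad\text{where } h=\mathrm{tr}\,\tilde b. \tag{19}$$

For a symmetry sphere this means $0<2m<R$. The first two conditions also hold for any surface in a time-symmetric slice.

We use the classical theorems of Weyl–Nirenberg–Pogorelov, Hadamard and Cohn-Vossen [17]. A smooth metric of positive curvature on the sphere has a smooth isometric immersion in $\mathbb R^3$. Every such immersion is a convex embedding, and any two differ by a Euclidean isometry. Let $h_0$ be the sum of the principal curvatures of this embedding of $g_S$.

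**Theorem.** *Under (19) there is, up to a constant rotation, exactly one balanced frame on $S$ with $\rho\ge-2\sqrt{\mathcal K}$ everywhere. It has $e_{\hat0}=U$ and $\rho=h_0-h>0$, so that*

$$E=\frac1{8\pi}\int_S(h_0-h)\,dA,\qquad P^i=0. \tag{20}$$

*On a symmetry sphere with $0<2m<R$, it is the frame (11) with the choice (15), and*

$$E=R\Big(1-\sqrt{1-2m/R}\Big). \tag{21}$$

*Existence.* Let $X$ be the convex embedding of $g_S$. Define the frame by $e_{\hat0}=U$ and $\vartheta^i|_S=dX^i$, with $N^i$ the outward normal of $X$. Reflect $X$ if the orientation requires it. Then $T^\alpha|_S=0$, $k=0$, $s=0$ and $\mathrm{tr}\,b=h_0\ge2\sqrt{\mathcal K}$. Thus (8) holds with $\rho=h_0-h>0$.

*Uniqueness.* Take any balanced frame with $\rho\ge-2\sqrt{\mathcal K}$. We show that its Lorentz factor $\gamma$ relative to $U$ cannot exceed one.

By (8), $\vartheta^\alpha|_S=dY^\alpha$, where $Y$ is an isometric immersion of $S$ in Minkowski space. Its normals are $U^\alpha$ and $N^\alpha$. Hence $b$ and $k$ are symmetric, and (3) gives $\nabla_A\nabla_BY=k_{AB}U-b_{AB}N$. The time component of this relation and the Gauss and Codazzi equations of $Y$ read

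$$\nabla v=\gamma k-\zeta b,\qquad \det b-\det k=\mathcal K,\qquad \nabla_Ak_{BC}-\nabla_Bk_{AC}=s_Ab_{BC}-s_Bb_{AC}. \tag{22}$$

By (4), (5) and (19), the equation $p=\rho e_{\hat0}$ becomes

$$\mathrm{tr}\,b=h+\rho\gamma,\qquad \mathrm{tr}\,k=\rho\zeta,\qquad s=-\rho v. \tag{23}$$

Put $k^*=(\mathrm{tr}\,k)I-k$, and define $b^*$ likewise. The time component of (3) and the trace of the Codazzi equation give

$$\nabla\gamma=kv+\zeta s=-k^*v,\qquad \mathrm{div}\,k^*=b^*s=-\rho\,b^*v. \tag{24}$$

Take the divergence of the first equation and use $\mathrm{tr}(k^*k)=2\det k$:

$$\Delta\gamma=\rho\,b^*(v,v)-2\gamma\det k+\zeta\,\mathrm{tr}(k^*b). \tag{25}$$

Suppose that $\gamma$ has a maximum greater than one. We work at the point where it is attained.

*Case 1: $v\ne0$.* Choose an orthonormal basis with its first vector along $v$. By (24), $k^*v=0$, so $k^*=\mathrm{diag}(0,\rho\zeta)$. Thus $\det k=0$ and $\det b=\mathcal K$. Equation (25) reduces to

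$$\Delta\gamma=\rho\,b_{22}\,(|v|^2+\zeta^2)=\rho\,b_{22}\,(\gamma^2-1).$$

The tensor $b$ is definite, and $|\mathrm{tr}\,b|\ge2\sqrt{\mathcal K}>h$. Hence $\rho\gamma=\mathrm{tr}\,b-h$ is nonzero and has the sign of $b_{22}$. It follows that $\Delta\gamma>0$, which is impossible at a maximum.

*Case 2: $v=0$.* Now $\zeta^2=\gamma^2-1>0$. By (22) and (24), the Hessian of $\gamma$ is

$$k^*(\zeta b-\gamma k)=\zeta k^*b-\gamma(\det k)I.$$

It is symmetric, so $b$ and $k$ commute. Diagonalize them together, with eigenvalues $b_1,b_2$ and $k_1,k_2$, and put $d_A=\zeta b_A-\gamma k_A$. The maximum condition and (23) give

$$k_2d_1\le0,\qquad k_1d_2\le0,\qquad d_1+d_2=h\zeta. \tag{26}$$

These relations, the Gauss equation and the trace conditions in (23) are invariant under $(\zeta,k)\to(-\zeta,-k)$. We may therefore assume $0<\zeta<\gamma$ and label the eigenvalues so that $d_1>0$. Then $k_2\le0$.

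If $k_1>0$, then $d_2\le0$. Consequently

$$b_1>\gamma k_1/\zeta>k_1>0,\qquad b_2\le\gamma k_2/\zeta\le k_2\le0.$$

This gives $\det b\le\det k$, contradicting $\mathcal K>0$.

If $k_1\le0$, then $\det k\ge0$, and $\rho\le0$ by (23). Hence $\det b\ge\mathcal K$ and $\mathrm{tr}\,b\le h<2\sqrt{\mathcal K}$, so $b$ is negative definite. From $d_1>0$ we get $\gamma k_1<\zeta b_1<0$. Then (26) gives $d_2\ge0$, that is, $\gamma k_2\le\zeta b_2<0$. Multiplying these inequalities yields $\gamma^2\det k\ge\zeta^2\det b$, and so

$$\gamma^2\mathcal K\le(\gamma^2-\zeta^2)\det b=\det b.$$

Therefore $\rho\gamma=\mathrm{tr}\,b-h<-2\gamma\sqrt{\mathcal K}$, contradicting the bound on $\rho$.

Both cases are excluded, so $\gamma\equiv1$. By (5), $\zeta=0$, $v=0$ and $e_{\hat0}=U$. Then $k=0$, and $Y$ lies in a Euclidean hyperplane. Since $\det b=\mathcal K$ and $\mathrm{tr}\,b=h+\rho>-2\sqrt{\mathcal K}$, the tensor $b$ is positive definite. Thus $Y$ is the convex embedding and $N^i$ is its outward normal. By rigidity the frame differs from the one constructed above by a constant orthogonal matrix, which is a rotation because both frames are oriented. For a symmetry sphere $h_0=2/R$ and $h=2a/R$, which gives (21). ∎

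The constant in the bound on $\rho$ is optimal. The frame $\Lambda=i\,n\cdot\sigma$ has $\vartheta^i|_S=-R\,dn^i$ and $b=-I/R$. It is balanced, with $\rho=-2(1+a)/R$, and this tends to $-2\sqrt{\mathcal K}$ as $2m\to R$.

The restriction to untrapped spheres is also needed. If $2m>R$, then $|u|>|a|$. Since $\gamma>|\zeta|$, the right-hand side of (9) has a fixed sign, whereas the left-hand side integrates to zero. *On a trapped symmetry sphere no frame makes the energy stationary.*

Near the frame of the theorem, the condition on the momentum can be dropped. Let $0<2m<R$ and assume only (7). Equations (9) and (23) still hold, and with (3) they give

$$\mathrm{div}\,v=-h\zeta,\qquad \nabla\zeta=Wv,\qquad W=b-(\mathrm{tr}\,b-h)I.$$

Here $h=2a/R$ is constant, so $\zeta$ has zero mean. The first nonzero eigenvalue of $-\Delta$ is $2/R^2$, and therefore

$$0\le h\int_S\zeta^2dA=\int_Sv\cdot Wv\,dA\le aR\int_S|Wv|^2dA. \tag{27}$$

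For frames $C^1$-close to (11), $W$ is uniformly close to $(2a-1)I/R$. If $a<\frac12$, the first inequality forces $v=0$. If $\frac12<a<1$, the second does, because $a(2a-1)<1$. In either case $T^{\hat0}|_S=dv=0$, and the theorem applies. So, for $R\ne8m/3$, stationarity of the energy alone determines the frame locally.

### 3.3 Schwarzschild and Reissner–Nordström metrics

For these metrics $m=M-Q^2/2r$. When $M>0$ and $|Q|\le M$, every sphere outside the event horizon satisfies $0<2m<R$. Equation (21) gives

$$E=R\left(1-\sqrt{1-\frac{2M}R+\frac{Q^2}{R^2}}\right)=M+\frac{M^2-Q^2}{2R}+O(R^{-2}),\qquad P^i=0. \tag{28}$$

In [3, 4] the superpotential is also evaluated on observers who are not parallel. Keep the balanced connection, and let $\xi$ be any observer field, with Lorentz factor $\beta$ relative to $U$. By (4) and (12),

$$\int_S\xi^\alpha H_\alpha=R(1-a)\langle\beta\rangle\ \ge\ E, \tag{29}$$

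with equality only for $\xi=U$. For $\beta=(1-2c_1/R+c_2^2/R^2)^{-1/2}$ this reproduces the closed expressions in Eqs. (33) and (43) of [4], with $c_2=Q=0$ in the former. The constants $c_1,c_2$ thus describe only the motion of the observer. The term $M^2/2R$, obtained in [4] by setting $c_1=M/2$, appears in (28) with no adjustment.

## 4. Total energy of surfaces without symmetry

A general surface need not admit a balanced frame, since (8) imposes seven conditions on six functions. We then impose $T^{\hat0}|_S=0$ as a constraint and extremize $E$ subject to it. The constraint says that $v=d\tau$ for some function $\tau$, so that the observers can synchronize their clocks on $S$.

Let the mean curvature vector of $S$ be spacelike, and choose $U,N$ with $\mathrm{tr}\,\tilde k=0$ and $h>0$. Consider those $\tau$ for which $\hat g=g_S+d\tau^2$ has positive curvature. Put

$$w=\sqrt{1+|v|^2},\qquad \gamma=w\cosh\psi,\qquad \zeta=w\sinh\psi,$$

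$$U'=U\cosh\psi-N\sinh\psi,\qquad N'=N\cosh\psi-U\sinh\psi.$$

Then $e_{\hat0}=wU'-v$ and $N'^{\hat0}=0$.

First hold $\tau$ fixed. The allowed variations satisfy $\lambda^{\hat0}{}_i\propto N'_i$, and they are spanned by local rotations and normal boosts. By (6) and (9), stationarity means

$$\vartheta^i|_S=dX^i,\qquad \sinh\psi=-\frac{\Delta\tau}{hw}. \tag{30}$$

So $X$ is the convex embedding of $\hat g$ in $\mathbb R^3$, and $N'^i$ is its unit normal. (The emergence of an immersion from a frame equation parallels the spinor representation of surfaces [18].) We take the branch on which $N'^i$ points outward. For each $\tau$, the data $\psi$, $X$ and $N'^i$ then define exactly one frame, up to a constant rotation.

Let $\hat b$ be the shape operator of $X$, so that $\partial_AN'^i=\hat b_A{}^B\partial_BX^i$. The vector with components $(0,\partial_BX)$ is $\partial_B+v_Bv-wv_BU'$. Using the primed normals in (3), we find

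$$\mathrm{tr}\,b'=\mathrm{tr}\,\hat b+v^A\hat b_A{}^Bv_B,\qquad s'_A=-w\,\hat b_A{}^Bv_B.$$

Hence $w\,\mathrm{tr}\,b'+s'\cdot v=w\,\mathrm{tr}\,\hat b$. On the Riemannian side, $\mathrm{tr}\,\tilde b'=h\cosh\psi$ and $\tilde s'=\tilde s-d\psi$. The area form of $\hat g$ is $d\hat A=w\,dA$, so (4) gives

$$8\pi E=\int_S\mathrm{tr}\,\hat b\;d\hat A-\int_S\big(wh\cosh\psi-\nabla\tau\cdot\nabla\psi+\tilde s\cdot\nabla\tau\big)\,dA. \tag{31}$$

With $\psi$ given by (30), *this is the Wang–Yau energy with time function $\tau$* [10, 14]. Their connection form $\alpha_H$ is our $-\tilde s$.

Now let $\tau$ vary. Since $T^i|_S=0$, Eq. (6) reads $8\pi\,\delta E=\int_S\lambda^{\hat0}{}_i\,p^i\,dA$. Stationarity at fixed $\tau$ makes $p$ orthogonal to $N'$. Therefore

$$p=\rho e_{\hat0}+J,\qquad \rho=\frac{\mathrm{tr}(b'-\tilde b')}{w},\qquad J=\rho\nabla\tau+s'-\tilde s',$$

with $J$ tangent to $S$. Using $\lambda^{\hat0}{}_i\vartheta^i|_S=d\,\delta\tau$, we get $8\pi\,\delta E=\int_SJ\cdot\nabla\delta\tau\,dA$. The remaining stationarity condition is

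$$\mathrm{div}\,J=0, \tag{32}$$

which is the optimal embedding equation in the form given in [19]. Among these frames, the balanced ones are those with $J=0$.

The positivity theorem of [10] now applies to the teleparallel energy. Suppose that the dominant energy condition holds, that $S$ bounds a compact spacelike hypersurface with $N$ on the outward side, and that $\tau$ is admissible in the sense of Definition 5.1 of [10]. Then the energy (31) is non-negative.

## 5. Discussion and conclusion

Equation (14) replaces the two metrics and two constants of [4] by an arbitrary spherically symmetric metric and six arbitrary functions. It gives the necessary and sufficient condition (16) for a frame to yield the physical four-momentum. By (18), switching off gravity places no restriction on that four-momentum, even for asymptotically Cartesian frames.

The theorem of §3.2 removes this ambiguity wherever $0<2m<r$. Balance and a non-negative surface energy density determine the frame on each sphere, up to a constant rotation. The frame (11) satisfies these conditions on all such spheres at once. Its spherical symmetry is a conclusion of the theorem. The argument uses no asymptotic region and no parameter to be switched off, so it covers collapsing stars and cosmological models as well as static black holes.

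The values (20) and (31) are the known energies of Brown–York, Kijowski–Liu–Yau and Wang–Yau [9, 10]. What is new is that varying the teleparallel connection produces their reference embeddings, and that the balanced frame is globally unique under (19).

Balance is a selection principle and does not follow from the field equations. Other principles can give other values at finite radius. For example, the Kerr–Schild frame has $u\ne0$ and is not balanced, although its energy agrees with (28) at infinity. We have not proved global uniqueness under either of the weaker conditions (7) and (32). Both questions are left open here.
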